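# Optimality of the energy decay rate for the wave equation with superlinear interior damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy of solutions of $u_{tt}-\Delta u+|u_t|^\alpha u_t=0$ with Dirichlet conditions satisfies the classical bound $E(t)=O(t^{-2/\alpha})$ when $(d-2)\alpha\le4$. Whether this rate is optimal has been open, even on an interval. We prove that in every bounded domain of $\mathbb R^d$, and for every $\alpha>0$, generic solutions satisfy $\limsup t^{2/\alpha}E(t)>0$. On an interval, $t^{2/\alpha}E(t)$ has a finite positive limit for every nonzero finite-energy solution. For even integers $\alpha$, solutions with such a limit exist on generic smooth domains in every dimension.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded domain, $\alpha>0$, $p=\alpha+2$ and $g(v)=|v|^\alpha v$. We study
$$u_{tt}-\Delta u+g(u_t)=0\quad\text{in }(0,\infty)\times\Omega,\qquad u|_{\partial\Omega}=0. \tag{1}$$
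Let $A=-\Delta$ be the Dirichlet Laplacian, with eigenvalues $\lambda_1\le\lambda_2\le\dots$ and orthonormal eigenfunctions $\phi_j$. Put $\mathcal H^s=D(A^{(1+s)/2})\times D(A^{s/2})$, and let $\mathcal H^\infty$ be the Fréchet space $\bigcap_s\mathcal H^s$. For $U=(u,u_t)\in\mathcal H^0=H^1_0\times L^2$, write
$$\|U\|^2=\|\nabla u\|_2^2+\|u_t\|_2^2,\qquad E(t)=\tfrac12\|U(t)\|^2 .$$

### Previous results

Nakao [N] and Haraux–Zuazua [HZ] proved that
$$E(t)\le C(1+t)^{-2/\alpha}\qquad\text{if }(d-2)\alpha\le4. \tag{2}$$
Haraux–Tebou [HT] extended (2), for strong solutions, to part of the supercritical range.

The best lower bounds I know of do not reach this exponent. For $d=1$ and regular data, Haraux obtained a lower bound of order $t^{-3/\alpha}$ [H2]. For $d>2$, strong solutions and subcritical $\alpha$, there are lower bounds of order $t^{-K}$ with $K>4/\alpha$; see [H3, §4]. Alabau-Boussouira [AB] developed lower estimates for more general feedbacks. Optimality is known for one-dimensional *boundary* damping, by Vancostenoble–Martinez [VM].

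Haraux and Tebou [HT] record that it is not known whether the rate (2) is optimal for any nontrivial solution, however regular. Haraux [H3, Problem 4.1] asks two more precise questions, which he lists as open for every domain and every $\alpha$:

* **Q1.** Is there a solution with $E(t)\asymp t^{-2/\alpha}$?
* **Q2.** Is there a nonzero solution without this property?

### New results

The main theorem settles the optimality problem. It requires no regularity of $\partial\Omega$.

**Theorem 1.** *Let $\Omega\subset\mathbb R^d$ be any bounded domain and let $\alpha>0$.*

*(a) For $0\le s<1$ there is $c=c(\Omega,\alpha,s)>0$ such that, for all data in a dense $G_\delta$ subset of $\mathcal H^s$,*
$$\limsup_{t\to\infty}t^{2/\alpha}E(t)\ge c .$$

*(b) For $0\le s\le\infty$ and all data in a dense $G_\delta$ subset of $\mathcal H^s$,*
$$\int_1^\infty\big(t^{2/\alpha}E(t)\big)^{\min(1,\alpha/2)}\,\frac{dt}t=\infty .$$

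So (2) can never be improved to $o(t^{-2/\alpha})$, and its exponent cannot be improved even for smooth data.

**Theorem 2.** *Let $\Omega$ be an interval and let $\alpha>0$. For every nonzero finite-energy solution, $\lim_{t\to\infty}t^{2/\alpha}E(t)$ exists and lies in $(0,\infty)$.*

This answers Q1 (yes) and Q2 (no) completely for $d=1$.

**Theorem 3.** *Let $\partial\Omega$ be smooth and let $\alpha$ be an even integer. Assume that $n^2\lambda_1$ is not an eigenvalue of $A$ for any odd $n\ge3$. Then for every integer $m>d/2$ there is a solution $U\in C([0,\infty);H^{m+1}\times H^m)$ with*
$$\lim_{t\to\infty}t^{2/\alpha}E(t)=\frac{a^2}2,\qquad\text{where}\quad a^{-\alpha}=\frac{\alpha}{2\pi}\,\|\phi_1\|_p^p\int_0^{2\pi}\cos^p\vartheta\,d\vartheta .$$

For $d\ge2$, the Dirichlet eigenvalues of a generic smooth domain are linearly independent over $\mathbb Q$ [PS]. Theorem 3 therefore answers Q1 on generic domains for even $\alpha$, including the cubic damping $u_t^3$.

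Finally, an elementary argument answers Q2 positively in the supercritical range.

**Proposition 4.** *Let $(d-2)\alpha>4$, and let $h(t)>0$ tend to $0$. Then $\limsup E(t)/h(t)=\infty$ for all data in a dense $G_\delta$ subset of $\mathcal H^0$.*

For $d\ge2$, I do not decide the two-sided question Q1 outside Theorem 3, nor Q2 when $(d-2)\alpha\le4$.

### Method

One step in the proof of Theorem 1 borrows the device that Vanspranghe, Ferrante and Prieur [VFP] use to prove *upper* bounds for saturated Dirichlet boundary feedback (see also [K, Ch. 9]). They split the feedback at a threshold and charge its large values to the dissipation. They control the remaining terms by interpolation against the graph norm, which monotonicity keeps bounded.

To control the frequency cutoff in our *lower* bounds, we apply this device to the linearized equation. We saturate its coefficient $g'(u_t)$ and charge the excess to the dissipation. By the graph-norm bound, the saturated coefficient almost commutes, up to time $T$, with a spectral projection at a frequency slightly above $T^{1/\alpha}$. In the resulting finite-dimensional system, volume contraction is controlled by the $L^1$ norm of the coefficient. A solution that decays too fast is therefore unstable, and a Gaussian perturbation transfers the instability to (1).

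Several ingredients have precedents:

* the relation between mean damping and typical decay rates [Sj];
* Szegő-type commutator estimates [LaS];
* randomization to gain integrability [BT];
* the determinant telescoping used in regression theory [LW];
* the monotonicity of Rayleigh quotients along homogeneous gradient flows, as in [HL], which is used for Theorem 2.

Theorem 3 follows the familiar scheme of correcting an approximate solution by integrating from $t=\infty$.

## 2. Preliminaries

We use the following standard facts [LS, H1].

**(F1)** Each $U_0\in\mathcal H^0$ gives a unique solution $U(t)=S(t)U_0\in C([0,\infty);\mathcal H^0)$ with $u_t\in L^p((0,\infty)\times\Omega)$.

**(F2)** Suppose $(e,e_t)\in C([0,T];\mathcal H^0)$, $e_t\in L^p_{t,x}$ and $e_{tt}-\Delta e=F\in L^{p'}_{t,x}$. Then the energy of $e$ is absolutely continuous, with derivative $\int_\Omega Fe_t$. In particular, $S(t)$ is a contraction and $E'=-\|u_t\|_p^p$.

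**(F3)** Let $\mathcal D$ be the set of pairs of finite linear combinations of the $\phi_j$. It is dense in every $\mathcal H^s$ and lies in the domain of the generator. For $U_0\in\mathcal D$, the graph-norm bound gives $u_t(t)\in H^1_0$ and $\sup_t\|\nabla u_t(t)\|_2<\infty$.

In Sections 2–4, the constants $c,C$ depend only on $\Omega$ and $\alpha$. Set
$$\rho=\min(\alpha,2),\qquad\theta=\min(\alpha,1),\qquad b_M(v)=(\alpha+1)\min(|v|,M)^\alpha .$$
Thus $b_M$ is $g'$ saturated at level $M$. Let $t_0=0$, $t_j=2^j$ for $j\ge1$, and $I_j=[t_j,t_{j+1})$. For a solution $u$, put
$$z_j=2^{j/\alpha}\|U(t_j)\|,\qquad\beta_j=\int_{I_j}\int_\Omega g'(u_t).$$

**Lemma 5.** *There is $C_*=C_*(\Omega,\alpha)$ such that $\beta_j\le C_*z_j^\rho$. Moreover,*
$$\int_{I_j}\int_\Omega\big(g'(u_t)-b_M(u_t)\big)\le CM^{-2}\|U(t_j)\|^2 .$$

*Proof.* If $\alpha\le2$, Hölder's inequality gives $\int_\Omega|u_t|^\alpha\le C\|U(t_j)\|^\alpha$ on $I_j$. If $\alpha>2$, then on $I_j\times\Omega$,
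$$\iint|u_t|^\alpha\le\Big(\iint u_t^2\Big)^{2/\alpha}\Big(\iint|u_t|^p\Big)^{1-2/\alpha}\le|I_j|^{2/\alpha}\|U(t_j)\|^2 .$$
For the second claim, use $0\le g'(v)-b_M(v)\le(\alpha+1)M^{-2}|v|^p$ and (F2). ∎

**Lemma 6.** *For $a,w,e\in\mathbb R$, $0\le b\le g'(a)$ and $0<\mu\le1$,*
$$-\big(g(a+w+e)-g(a)-bw\big)e\le C\Big[\big(g'(a)-b\big)w^2+\mu g'(a)w^2+\mu^{-\alpha}|w|^p\Big].$$

*Proof.* Put $r=g(a+w)-g(a)-bw$. Since $(g(y+e)-g(y))e\ge c(|y|+|e|)^\alpha e^2$, the left side is at most
$$X=|r||e|-c(|a+w|+|e|)^\alpha e^2 .$$

Suppose $|w|<\frac12\sqrt\mu\,|a|$. Then $X\le Cr^2/|a|^\alpha$, and Taylor's formula gives
$$|r|\le(g'(a)-b)|w|+C\sqrt\mu\,|a|^\alpha|w|.$$
This yields the first two terms.

Otherwise $|a|\le2\mu^{-1/2}|w|$, so $|r|\le C\mu^{-\alpha/2}|w|^{\alpha+1}$. Young's inequality and $p'<2$ give $X\le C|r|^{p'}\le C\mu^{-\alpha}|w|^p$. ∎

Let $P_\lambda$ be the spectral projection of $A$ for $[0,\lambda]$, and let $N(\lambda)$ be its rank. The Dirichlet heat kernel is nonnegative and bounded by the Euclidean heat kernel $\Gamma_t(x-y)$. Taking $t=1/\lambda$ gives $\sum_{\lambda_j\le\lambda}\phi_j(x)^2\le C\lambda^{d/2}$. Comparison with an inscribed cube gives $N(\lambda)\ge c\lambda^{d/2}$ for $\lambda\ge\lambda_1$. Hence, with $\kappa=\kappa(\Omega)$,
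$$N(\lambda)\asymp\lambda^{d/2},\qquad\sum_{\lambda_j\le\lambda}\phi_j(x)^2\le\kappa N(\lambda)\qquad(\lambda\ge\lambda_1). \tag{3}$$

**Lemma 7.** *Let $\Lambda\ge\lambda_1$ and let $R\ge1$ be an integer. There is $\lambda\in(\Lambda,2\Lambda]$ such that, with $P=P_\lambda$ and $N=N(\lambda)$, for all $v\in H^1_0$ and $M>0$,*
$$\frac1N\big\|(1-P)\,b_M(v)\,P\big\|_{\rm HS}^2\le CM^{2\alpha}\left[\frac1R+R^2\Big(\frac{\|\nabla v\|_2^2}{\Lambda M^2}\Big)^\theta\right].$$
*Here $b_M(v)$ acts by multiplication, and HS denotes the Hilbert–Schmidt norm.*

*Proof.* Divide $(\Lambda,2\Lambda]$ into $R$ equal intervals. One of them, $(\lambda-\Lambda/R,\lambda]$, contains at most $N(2\Lambda)/R\le CN/R$ eigenvalues. Put $\psi=b_M(v)$. The corresponding eigenfunctions contribute at most $CM^{2\alpha}N/R$ to $\sum_{j\le N}\|(1-P)\psi\phi_j\|_2^2$.

If $\lambda_j\le\lambda-\Lambda/R$ and $\lambda_i>\lambda$, then $e^{-\lambda_j/\Lambda}-e^{-\lambda_i/\Lambda}\ge e^{-2}/R$. So the other eigenfunctions contribute at most
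$$e^4R^2\big\|[e^{-A/\Lambda},\psi]\big\|_{\rm HS}^2\le e^4R^2\iint_{\Omega\times\Omega}\Gamma_{1/\Lambda}(x-y)^2|\psi(x)-\psi(y)|^2\,dx\,dy .$$
Extend $v$ and $\psi$ by zero. We have $|\psi(x)-\psi(y)|\le CM^{\alpha-\theta}|v(x)-v(y)|^\theta$. By Hölder's inequality,
$$\int_\Omega|\psi(x+h)-\psi(x)|^2dx\le CM^{2\alpha-2\theta}\big(|h|\,\|\nabla v\|_2\big)^{2\theta}.$$
Finally, $\int\Gamma_{1/\Lambda}(h)^2|h|^{2\theta}dh=C\Lambda^{d/2-\theta}\le CN\Lambda^{-\theta}$. ∎

## 3. Gaussian perturbations

Fix a solution $u$ with data $U_0$, a bounded measurable function $b(t,x)$ with $0\le b\le g'(u_t)$, and a projection $P=P_\lambda$ of rank $N\ge1$. Give $\mathcal H_P=(\operatorname{ran}P)^2$ the energy inner product. Its dimension is $2N$.

Let $L(t)$ be the propagator on $\mathcal H_P$, from time $0$ to time $t$, of
$$w_{tt}+Aw+P(bw_t)=0 .$$
Its generator is a skew-adjoint matrix minus $\operatorname{diag}(0,PbP)$. Hence $L(t)^*L(t)$ is nonincreasing. Liouville's formula and (3) give
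$$\det L(t)\ge\exp\Big(-\kappa N\int_0^t\int_\Omega b\Big). \tag{4}$$
Put $\ell(t)=N^{-1/2}\|(1-P)b(t)P\|_{\rm HS}$.

**Proposition 8.** *There is $c_0=c_0(\Omega,\alpha)>0$ with the following property. Let $\xi$ be a centered Gaussian vector in $\mathcal H_P$ with $m:=\mathbb E\|L(T)\xi\|^2>0$. Let $\sigma>0$ and $0<\mu\le1$ be step functions on $[0,T)$ such that*
$$\operatorname{Cov}(L(t)\xi)\le N^{-1}\sigma(t)^2\,I\qquad(0\le t<T).$$
*Define*
$$J_1=\int_0^T\sigma^2\int_\Omega\big(g'(u_t)-b\big),\qquad J_2=\Big(\int_0^T\sigma\ell\Big)^2,$$
$$J_3=\int_0^T\mu\sigma^2\int_\Omega g'(u_t),\qquad J_4=\int_0^T\mu^{-\alpha}\sigma^p .$$
*If $J_1+J_2+J_3+J_4\le c_0m$, then some $\zeta\in\mathcal H_P$ satisfies*
$$\|\zeta\|\le10\,\sigma(0),\qquad\|S(T)(U_0+\zeta)\|\ge\sqrt m/6 .$$

*Proof.* Write $W=(w,w_t)=L(t)\xi$ and
$$\mathbf e=(e,e_t)=S(t)(U_0+\xi)-U(t)-W(t).$$
Then $\mathbf e(0)=0$ and
$$e_{tt}-\Delta e=-\big(g(u_t+w_t+e_t)-g(u_t)-bw_t\big)-(1-P)(bw_t).$$
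For each $\xi$ the function $w_t$ is bounded, so (F2) applies. Use Lemma 6 on the first term. On the second, use Cauchy–Schwarz and absorb the factor $\sup_{[0,T]}\|\mathbf e\|$. This gives
$$\begin{aligned}\sup_{[0,T]}\|\mathbf e\|^2\le{}&C\int_0^T\!\!\int_\Omega\Big[\big(g'(u_t)-b+\mu g'(u_t)\big)w_t^2+\mu^{-\alpha}|w_t|^p\Big]\\&+C\Big(\int_0^T\|(1-P)(bw_t)\|_2\,dt\Big)^2 .\end{aligned}$$

By (3), $w_t(t,x)$ is a centered Gaussian variable of variance at most $\kappa\sigma(t)^2$. Thus $\mathbb E|w_t(t,x)|^p\le C\sigma(t)^p$. The covariance bound also gives $\mathbb E\|(1-P)(bw_t)\|_2^2\le\sigma^2\ell^2$. Taking expectations, with Minkowski's inequality for the last term, we get
$$\mathbb E\|\mathbf e(T)\|^2\le C(J_1+J_2+J_3+J_4)\le m/400$$
if $c_0$ is small enough.

Since $\mathbb E\|\xi\|^2\le2\sigma(0)^2$, each of the events $\|\mathbf e(T)\|^2>m/8$ and $\|\xi\|>10\sigma(0)$ has probability at most $1/50$. The Gaussian vector $W(T)$ satisfies $\mathbb E\|W(T)\|^4\le3m^2$. By the Paley–Zygmund inequality, $\|W(T)\|^2\ge m/2$ with probability at least $1/12$.

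As $1/12>2/50$, some realization satisfies $\|\xi\|\le10\sigma(0)$ and
$$\|S(T)(U_0+\xi)-S(T)U_0\|\ge\sqrt{m/2}-\sqrt{m/8}>\sqrt m/3 .$$
One of $\zeta=\xi$ and $\zeta=0$ has the required properties. ∎

## 4. Proof of Theorem 1

For $\eta>0$ and $n\in\mathbb N$, the set
$$\mathcal O_n(\eta)=\{U_0\in\mathcal H^s:\ t^{1/\alpha}\|S(t)U_0\|>\eta\ \text{ for some }t>n\}$$
is open.

### Part (a)

By Baire's theorem, it suffices to find $\eta$ such that every $\mathcal O_n(\eta)$ is dense.

**Step 0: constants.** Choose $\varepsilon>0$ with
$$\varepsilon(5\alpha+2)\le\frac12,\qquad\varepsilon\Big(1+\frac1\alpha+\frac{6(\alpha+1)}\theta\Big)<\frac{1-s}\alpha. \tag{5}$$
Put $q=4^\varepsilon$ and $\gamma=q^{-1}\log q$. Define $\delta$ by $5\delta^\alpha=c_0\gamma/3$. Then choose $\eta>0$ with
$$\kappa C_*\eta^\rho\le\frac{\varepsilon\log q}4,\qquad\frac{C_*\eta^\rho}{q-1}\le\frac{c_0\gamma}3,\qquad\eta<\frac{\delta\sqrt\gamma}6. \tag{6}$$

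Let $U_0\in\mathcal D\setminus\mathcal O_n(\eta)$. We show that $U_0$ lies in the closure of $\mathcal O_n(\eta)$. For all large $j$ we have $z_j\le\eta$, and hence $\beta_j\le C_*\eta^\rho$.

Let $K$ be a large integer. Constants $C_u$ may depend on everything fixed so far, but not on $K$.

**Step 1: saturation and frequency cutoff.** Put
$$Y=2^{\varepsilon K}=q^{K/2},\qquad M_j=Y^22^{-j/\alpha},\qquad R=\lceil Y^{4\alpha+4}\rceil,\qquad\Lambda=2^{2K/\alpha}R^{3/\theta}.$$
Let $b=b_{M_j}(u_t)$ on $I_j$, and take $P$ from Lemma 7.

For $j<K$ we have $\Lambda M_j^2\ge R^{3/\theta}$. So Lemma 7 and (F3) give $\ell^2\le C_uM_j^{2\alpha}/R\le C_u4^{-j}Y^{-4}$ on $I_j$. Together with Lemma 5, this yields
$$\int_{I_j}\ell\le C_uY^{-2},\qquad\int_{I_j}\int_\Omega\big(g'(u_t)-b\big)\le C_uY^{-4}\qquad(j<K). \tag{7}$$

**Step 2: choice of a time.** Define positive definite operators on $\mathcal H_P$ by
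$$B_j=q^jL(t_j)^*L(t_j),\qquad G_k=\sum_{j=0}^kB_j .$$
Let $K_0=\lfloor(1-\varepsilon)K\rfloor$. We have $G_K\ge B_K$ and $G_{K_0}\le\frac{q^{K_0+1}}{q-1}I$. By (4) and (6), for large $K$,
$$\log\frac{\det G_K}{\det G_{K_0}}\ge2N\big[(K-K_0)\log q-\kappa C_*\eta^\rho K-C_u\big]\ge N(K-K_0)\log q .$$
On the other hand, $B_{k+1}\le qB_k$, and $\log\det(I+X)\le\operatorname{tr}X$ for $X\ge0$. Therefore
$$\log\frac{\det G_{k+1}}{\det G_k}\le\operatorname{tr}(G_k^{-1}B_{k+1})\le q\operatorname{tr}(G_k^{-1}B_k).$$
Summing over $k$, we find an index $k$ with $K_0\le k<K$ and
$$\operatorname{tr}(G_k^{-1}B_k)\ge\gamma N. \tag{8}$$

**Step 3: choice of the Gaussian vector.** Put $T=t_k$ and $\tau=\delta T^{-1/\alpha}$. Let $\xi$ have covariance $N^{-1}\tau^2q^kG_k^{-1}$. By (8),
$$m=N^{-1}\tau^2\operatorname{tr}(G_k^{-1}B_k)\ge\gamma\tau^2 .$$
For $t\in I_j$ with $j<k$, we have $q^jL(t)^*L(t)\le B_j\le G_k$. Hence $L(t)G_k^{-1}L(t)^*\le q^{-j}I$. In Proposition 8 we may therefore take
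$$\sigma^2=\tau^2q^{k-j},\qquad\mu=q^{-2(k-j)}\qquad\text{on }I_j .$$
Since $\sigma\le\tau Y$, (7) gives $J_1+J_2\le C_uK^2Y^{-2}\tau^2$. By (6),
$$J_3=\tau^2\sum_{j<k}q^{j-k}\beta_j\le\Big(\frac{c_0\gamma}3+C_uq^{-k}\Big)\tau^2 .$$
Using $|I_j|\le2^{j+1}$, $2^k\tau^\alpha=\delta^\alpha$ and (5),
$$J_4\le2\delta^\alpha\tau^2\sum_{j<k}2^{-(k-j)(1-\varepsilon(5\alpha+2))}\le5\delta^\alpha\tau^2=\frac{c_0\gamma}3\tau^2 .$$
So $J_1+\dots+J_4\le c_0m$ for large $K$.

**Step 4: conclusion.** Proposition 8 gives $\zeta\in\mathcal H_P$ with
$$\|\zeta\|\le10\tau Y,\qquad T^{1/\alpha}\|S(T)(U_0+\zeta)\|\ge\delta\sqrt\gamma/6>\eta .$$
For large $K$ we have $T>n$, so $U_0+\zeta\in\mathcal O_n(\eta)$. Moreover,
$$\|\zeta\|_{\mathcal H^s}\le10(2\Lambda)^{s/2}\tau Y\le C_u\,2^{-(1-s)K/\alpha}\,Y^{1+1/\alpha+6(\alpha+1)/\theta}.$$
By (5), this tends to $0$ as $K\to\infty$. This proves (a), with $c=\eta^2/2$.

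### Part (b)

Since $E$ is nonincreasing, the integral in (b) is finite exactly when $\sum_jz_j^\rho<\infty$. The sets
$$F_i=\Big\{U_0\in\mathcal H^s:\sum_jz_j^\rho\le i\Big\}$$
are closed. It suffices to show that they have empty interior.

Suppose $F_i$ contains a nonempty open set $V$. By Lemma 5, all solutions starting in $V$ satisfy $\int_0^\infty\int_\Omega g'(u_t)\le B:=C_*i$. Fix constants $\mu\in(0,1]$ and $\delta>0$ with
$$\mu B+\mu^{-\alpha}\delta^\alpha\le c_0e^{-\kappa B},$$
and put $\eta=\delta e^{-\kappa B/2}/6$.

Let $U_0\in V\cap\mathcal D$ and $b=b_M(u_t)\mathbf 1_{t\le M}$. Choose $M$ large, and then choose $R$ and $\Lambda$ large, in that order, in Lemma 7. By dominated convergence and (F3), we obtain a projection $P$ with
$$\int_0^\infty\int_\Omega\big(g'(u_t)-b\big)+\Big(\int_0^\infty\ell\Big)^2\le c_0e^{-\kappa B}.$$

For any $T>0$, take the constant $\sigma=\delta T^{-1/\alpha}$, and let $\xi$ have covariance $N^{-1}\sigma^2I$. The covariance hypothesis of Proposition 8 holds because $L(t)$ is a contraction. By the arithmetic–geometric mean inequality and (4),
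$$m\ge2\sigma^2(\det L(T))^{1/N}\ge2\sigma^2e^{-\kappa B}.$$
Also $J_1+\dots+J_4\le2c_0e^{-\kappa B}\sigma^2\le c_0m$. So there is $\zeta_T\in\mathcal H_P$ with
$$\|\zeta_T\|\le10\delta T^{-1/\alpha},\qquad T^{1/\alpha}\|S(T)(U_0+\zeta_T)\|>\eta .$$

The finite-dimensional space $\mathcal H_P$ does not depend on $T$, so $\zeta_T\to0$ in $\mathcal H^s$ as $T\to\infty$. Thus every $\mathcal O_n(\eta)\cap V$ is dense in $V$. By Baire's theorem, some solution starting in $V$ has $\limsup t^{1/\alpha}\|U(t)\|\ge\eta$. This contradicts $z_j\to0$. ∎

## 5. Proof of Theorem 2

By scaling, take $\Omega=(0,1)$. Constants may now depend on the solution. Extend $u$ to an odd function on $\mathbb T=\mathbb R/2\mathbb Z$, and put
$$f(t,y)=\tfrac12(u_t+u_x)(t,y-t),\qquad f^*(t,y)=f(t,2t-y).$$
Then $f-f^*=u_t(t,y-t)\in L^p_{t,y}$, and
$$\partial_tf=-\tfrac12g(f-f^*),\qquad\int_{\mathbb T}f\,dy=0,\qquad E(t)=\|f(t)\|_{L^2(\mathbb T)}^2. \tag{9}$$
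We use the representative of $f$ that is absolutely continuous in $t$ for almost every $y$.

**Step 1: monotone quantities.** For $1<r<\infty$, $t\ge\tau\ge0$ and $y\in\mathbb T$,
$$\|f(t)\|_r\le\|f(\tau)\|_r,\qquad\int_\tau^{\tau+1}|f^*(t',y)|^r\,dt'\le\|f(\tau)\|_r^r. \tag{10}$$
The first inequality is due to Haraux [H2]. It extends to $r=\infty$ by letting $r\to\infty$.

To prove (10), let $f_\pm(t,x)=f(t,t\pm x)$. Let $\Psi\ge0$ be convex and $C^1$, with bounded derivative. Then
$$(\partial_t-\partial_x)\Psi(f_+)+(\partial_t+\partial_x)\Psi(f_-)=-\tfrac12\big(\Psi'(f_+)-\Psi'(f_-)\big)g(f_+-f_-)\le0 .$$
Integration over $\mathbb T$ shows that $\int\Psi(f)$ is nonincreasing.

Next integrate, along characteristics, over the characteristic triangle of height $1$ with base $\{\tau\}\times[y-\tau-2,y-\tau]$. The flux entering through the base is $2\int_{\mathbb T}\Psi(f(\tau))$. The flux leaving through the right side is $2\int_\tau^{\tau+1}\Psi(f^*(t',y))\,dt'$, and the flux leaving through the left side is nonnegative. Letting $\Psi$ increase to $|\cdot|^r$ proves (10).

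**Step 2: $f(t)$ is bounded for $t>0$.** Suppose $f(\tau)\in L^r$ with $2\le r\le\alpha+1$. Pointwise,
$$|f|^{r+1}\le2^{r+1}|f-f^*|^{r+1}+2^r|f||f^*|^r .$$
The first term is integrable on $(\tau,\tau+1)\times\mathbb T$ because $r+1\le p$. By (9), the function $y\mapsto\sup_{\tau\le t\le\tau+1}|f(t,y)|$ is in $L^1(\mathbb T)$. So the second term is integrable by (10).

Hence $f(t)\in L^{r+1}$ for almost every $t\in(\tau,\tau+1)$, and then for every $t>\tau$ by (10). Starting from $r=2$, finitely many such steps give $f(t)\in L^{\alpha+1}$ for every $t>0$.

Equation (9) also gives $\partial_t|f|\le-c|f|^{\alpha+1}+C|f^*|^{\alpha+1}$. The function
$$k(t)=|f(t,y)|-C\int_\tau^t|f^*(t',y)|^{\alpha+1}dt'$$
therefore satisfies $k'\le-c\,(k_+)^{\alpha+1}$. This implies $k(t)\le C(t-\tau)^{-1/\alpha}$. With (10), we get
$$\|f(t)\|_\infty\le C(t-\tau)^{-1/\alpha}+C(1+t-\tau)\|f(\tau)\|_{\alpha+1}^{\alpha+1}\qquad(0<\tau<t). \tag{11}$$

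Choose $\tau>0$ with $E(\tau)>0$. Since $u_t$ is bounded on $[\tau,\infty)$, we have $E'\ge-CE$ there. So $E$ never vanishes.

By (2) and the boundedness of $f$, we have $\|f(\tau)\|_{\alpha+1}\to0$ as $\tau\to\infty$. Applying (11) with $t-\tau$ fixed and large shows that $\|f(t)\|_\infty\to0$.

**Step 3: evolution over one unit of time.** Put $f_n=f(n,\cdot)$, $M_n=\|f_n\|_\infty$ and
$$F_n(y)=\int_{\mathbb T}g\big(f_n(y)-f_n(y')\big)\,dy',\qquad D_n(y)=\int_n^{n+1}|\partial_tf(t,y)|\,dt .$$
By (9) and (10), $D_n\le CM_n^\alpha(|f_n|+D_n+\|f_n\|_2)$. For large $n$ this gives $D_n\le CM_n^\alpha(|f_n|+\|f_n\|_2)$.

Integrate (9) over $[n,n+1]$, during which $2t-y$ covers $\mathbb T$ once. Replacing $f(t,\cdot)$ by $f_n$ in the integrand costs at most $CM_n^\alpha(D_n(y)+\|D_n\|_1)$. Thus
$$f_{n+1}=f_n-\tfrac14F_n+r_n,\qquad|r_n|\le CM_n^{2\alpha}\big(|f_n|+\|f_n\|_2\big). \tag{12}$$

For large $n$, the map $v\mapsto v-\frac14\int_{\mathbb T}g(v-f_n(y'))\,dy'$ is increasing on $[-M_n,M_n]$. By Jensen's inequality and $\int f_n=0$, its value at $M_n$ is at most $M_n-\frac12M_n^{\alpha+1}$. The symmetric bound holds at $-M_n$. Hence $M_{n+1}\le M_n-\frac14M_n^{\alpha+1}$ for large $n$, and so
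$$M_n^\alpha\le C/n. \tag{13}$$

**Step 4: the Rayleigh quotient.** Put $E_n=E(n)$ and
$$\Phi_n=\langle F_n,f_n\rangle=\tfrac12\iint_{\mathbb T^2}|f_n(y)-f_n(y')|^p,\qquad x_n=\frac{\Phi_n}{E_n},\qquad Q_n=\frac{\Phi_n}{E_n^{p/2}} .$$
Since $f_n$ has mean zero, $\Phi_n\asymp\|f_n\|_p^p$. Thus $Q_n\ge c>0$ and $x_n\le C/n$.

By (12) and (13), for $r=2$ and $r=p$,
$$\|f_{n+1}-f_n\|_r\le Cn^{-1}\|f_n\|_r,\qquad\|r_n\|_r\le Cn^{-2}\|f_n\|_r .$$
Also $\|F_n\|_{p'}\le C\|f_n\|_p^{p-1}$. Since $p>2$, Taylor's formula and Hölder's inequality give
$$E_{n+1}=E_n\big(1-\tfrac12x_n+O(n^{-2})\big),\qquad\Phi_{n+1}=\Phi_n-\tfrac p4\|F_n\|_2^2+O(n^{-2}\Phi_n).$$
By Cauchy–Schwarz, $\|F_n\|_2^2\ge\Phi_n^2/E_n=x_n\Phi_n$. Taking logarithms, the terms in $x_n$ cancel and
$$\log Q_{n+1}\le\log Q_n+Cn^{-2}.$$
As $Q_n\ge c$, the sequence $Q_n$ converges to some $Q\in(0,\infty)$.

Finally, $Y_n=E_n^{-\alpha/2}$ satisfies $x_nY_n=Q_n$, so
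$$Y_{n+1}=\big(1+O(n^{-2})\big)Y_n+\tfrac\alpha4Q_n .$$
This gives first $Y_n=O(n)$, and then $Y_{n+1}-Y_n\to\alpha Q/4$. Since $E$ is monotone, $t^{2/\alpha}E(t)\to(4/(\alpha Q))^{2/\alpha}$. ∎

## 6. Proof of Theorem 3

Here $g(v)=v^{\alpha+1}$. Put $\omega=\sqrt{\lambda_1}$ and $\mathcal F(v)=v_{tt}-\Delta v+g(v_t)$.

**Step 1: approximate solutions of every order.** Let $\mathcal P$ be the span of the functions $\tau^i\psi(x)\cos n\vartheta$ and $\tau^i\psi(x)\sin n\vartheta$, with $i\ge0$ an integer, $n$ odd and $\psi\in C^\infty(\overline\Omega)$. For $y\in\mathcal P$, call
$$[y]_k=t^{-1/\alpha-k}\,y(\log t,\omega t,x)$$
a term of order $k$. A product of $\alpha+1$ terms of orders $k_i$ is a term of order $1+\sum k_i$, because $\alpha+1$ is odd. Also,
$$\partial_t[y]_k=[\omega\partial_\vartheta y]_k+[(\partial_\tau-1/\alpha-k)y]_{k+1}.$$

Let $\mathcal L=\omega^2\partial_\vartheta^2-\Delta$. Let $\Pi$ be the orthogonal projection, in the variables $(\vartheta,x)$, onto
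$$\mathcal N=\operatorname{span}(\phi_1\cos\vartheta,\ \phi_1\sin\vartheta).$$
The eigenvalue $\lambda_1$ is simple. By the spectral hypothesis and elliptic regularity, whenever $r\in\mathcal P$ and $\Pi r=0$, the equation $\mathcal Ly=-r$ has a solution $y\in\mathcal P$ vanishing on $\partial\Omega$.

Start with $v=[a\omega^{-1}\phi_1\sin\vartheta]_0$. Then $\mathcal F(v)$ has no term of order $0$, and its coefficient of order $1$ is
$$r=-\tfrac2\alpha\,a\phi_1\cos\vartheta+(a\phi_1\cos\vartheta)^{\alpha+1}.$$
The definition of $a$ says exactly that $\Pi r=0$. Adding a suitable $[y]_1$ to $v$ removes this term.

Suppose now that $\mathcal F(v)$ begins with $[r]_k$, where $k\ge2$. Add $[z]_{k-1}+[y]_k$ to $v$, where $z$ is an $\mathcal N$-valued polynomial in $\tau$ and $y$ vanishes on $\partial\Omega$. No term of order less than $k$ appears, and the terms nonlinear in $z$ have order at least $2k-1>k$. With $\zeta=\omega\partial_\vartheta z$, the new coefficient of order $k$ is
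$$r+\mathcal Ly+2(\partial_\tau-1/\alpha-k+1)\zeta+g'(a\phi_1\cos\vartheta)\,\zeta .$$

Its projection onto $\mathcal N$ vanishes when $2\partial_\tau\zeta+\mathsf M\zeta=-\Pi r$, where $\mathsf M$ is a constant $2\times2$ matrix. Such a system has a polynomial solution, as one sees by splitting $\mathsf M$ into its invertible and nilpotent blocks. This determines $z$, since $\partial_\vartheta$ is invertible on $\mathcal N$. We then choose $y$ to cancel the rest.

By induction, for every integer $K\ge1$ there is a finite sum $v$, with the same leading term and vanishing on $\partial\Omega$, such that $\mathcal F(v)$ contains only terms of order at least $K+1$.

**Step 2: correction.** Put
$$|h|_m(t)=\sum_{j=0}^m\|\partial_t^jh(t)\|_{H^{m-j}}.$$
Since $m>d/2$, Sobolev multiplication gives $|h_1h_2|_m\le C|h_1|_m|h_2|_m$. Define
$$\mathcal Th(t)=\int_t^\infty A^{-1/2}\sin\big((t'-t)A^{1/2}\big)h(t')\,dt' .$$

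Suppose $|h|_m\le t^{-K-1}$ on $[T,\infty)$, where $T\ge K$. Then $w=\mathcal Th$ solves $w_{tt}+Aw=h$, and $\partial_t^jw=\mathcal T\partial_t^jh$ for $j\le m$. Therefore
$$\|\partial_t^jw\|_{H^1_0}+\|\partial_t^{j+1}w\|_2\le CK^{-1}t^{-K}\qquad(j\le m).$$
Apply elliptic regularity to $A\partial_t^jw=\partial_t^jh-\partial_t^{j+2}w$ for $j=m-1,\dots,0$, and use $t^{-1}\le K^{-1}$. This gives
$$|\mathcal Th|_{m+1}\le C_1K^{-1}t^{-K}, \tag{14}$$
with $C_1$ independent of $K$ and $T$.

Let $\mathcal X$ be the Banach space of functions $w$ on $[T,\infty)$ that vanish on $\partial\Omega$, have $\partial_t^jw$ continuous in $H^{m+1-j}$ for $j\le m+1$, and have finite norm $\sup_{t\ge T}t^K|w|_{m+1}$.

For each $K$, if $T$ is large enough, then on $[T,\infty)$
$$|\mathcal F(v)|_m\le t^{-K-1},\qquad|v_t|_m\le C_2t^{-1/\alpha}.$$
The constant $C_2$ is determined by the leading term of $v$, so it is independent of $K$. For $w,\tilde w$ in the unit ball of $\mathcal X$, it follows that
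$$|g(v_t+w_t)-g(v_t+\tilde w_t)|_m\le C_3t^{-1}|w-\tilde w|_{m+1},$$
with $C_3$ independent of $K$.

Fix $K\ge2C_1(1+C_3)$. By (14), the map
$$w\mapsto-\mathcal T\big(\mathcal F(v)+g(v_t+w_t)-g(v_t)\big)$$
is a contraction of the unit ball of $\mathcal X$. Its fixed point gives a solution $u=v+w$ of (1) on $[T,\infty)$ with $E(t)=(\frac12a^2+o(1))t^{-2/\alpha}$. Translating time by $T$ completes the proof. ∎

## 7. Proof of Proposition 4

Take $x_0\in\Omega$ and $\psi\in C_c^\infty(\mathbb R^d)$ with $\|\nabla\psi\|_2=1$. For small $r>0$, put $\psi_r=r^{1-d/2}\psi((x-x_0)/r)$. As $r\to0$, we have $\psi_r\rightharpoonup0$ in $H^1_0$. Since $(d-2)\alpha>4$, we also have
$$\|\Delta\psi_r\|_{p'}=Cr^{d/2-1-d/p}\to0 .$$

Fix $U_0\in\mathcal H^0$ and $\varepsilon,T>0$. Let $u$ be the solution with data $U_0+(\varepsilon\psi_r,0)$. By (F2),
$$\big|\langle\nabla u(T)-\nabla u(0),\nabla\psi_r\rangle\big|=\Big|\int_0^T\!\!\int_\Omega u_t\,\Delta\psi_r\Big|\le T^{1/p'}E(0)^{1/p}\|\Delta\psi_r\|_{p'}\to0 .$$
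Hence $\liminf_{r\to0}E(T)\ge\varepsilon^2/2$.

Given $n$, choose $T>n$ with $nh(T)<\varepsilon^2/2$. Since $U_0$ and $\varepsilon$ were arbitrary, the open set of data for which $E(t)>nh(t)$ at some $t>n$ is dense. Baire's theorem concludes the proof. ∎
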